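\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title[Threshold Graphs and Homomorphism Densities]{A Short Proof that Threshold Graphs Maximize Homomorphism Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blekherman and Patel proved that, at a given edge density, the homomorphism density of any fixed graph $H$ is asymptotically maximized by threshold graphs. We give a short proof. Shifting neighbors from one vertex of the target to another can decrease the number of homomorphisms from $H$, and the original proof has to control these losses. We show that there is no loss once a loop is placed at every vertex of the target. The theorem follows at once, with error at most $e(H)/n$ for targets on $n$ vertices. The same idea proves the version for uniform hypergraphs, with error $O(1/n)$, and the version for sparse targets with $\omega(n)$ edges.
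\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the graphs $G$ of a given edge density that admit the most homomorphisms from a fixed graph $H$. Write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\hom(H,G)$ for the number of maps $V(H)\to V(G)$ that send edges to edges.

\begin{definition}[Homomorphism Density]
The density of $H$ in $G$ is $t(H,G)=\hom(H,G)/|G|^{|H|}$.
\end{definition}

For $c\in[0,1]$ put $\cC_c=\{G: t(K_2,G)\le c\}$. The quantity to be determined is
\[
\cM_H(c)=\limsup_{G\in\cC_c}t(H,G)=\lim_{n\to\infty}\sup\{t(H,G): G\in\cC_c,\ |G|\ge n\}.
\]

Ahlswede and Katona \cite{AK} showed that for the two-edge star this value is attained by a clique together with isolated vertices, or by the complement of such a graph. The same holds for the four-edge path \cite{Nagy} and for all stars \cite{RW}, but not for every $H$ \cite{BP,DS}. Blekherman and Patel \cite{BP} showed that the following larger family always suffices. Here $N(v)$ is the neighborhood of $v$, and $\overline N(v)=N(v)\cup\{v\}$.

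\begin{definition}[Threshold Graph]
The class $\cT$ of threshold graphs consists of the graphs in which every pair of vertices can be named $u,v$ so that $N(u)\subseteq\overline N(v)$.
\end{definition}

\begin{theorem}[Blekherman and Patel \cite{BP}]\label{thm:main}
Every graph $H$ and every $c\in[0,1]$ satisfy
\[
\cM_H(c)=\limsup_{G\in\cC_c\cap\cT}t(H,G).
\]
\end{theorem}

This theorem is an input to recent work on paths \cite{YZ} and on small edge densities \cite{Zeng}. Its proof in \cite{BP} turns $G$ into a threshold graph by local moves, each of which may lose homomorphisms. That proof constructs an injection, checked by cases, on the homomorphisms that avoid certain configurations. It then bounds the number of the remaining homomorphisms, and schedules the moves so that the total loss is small.

We use the same move, but count homomorphisms into the graph $G^\circ$ obtained by adding a loop at every vertex of $G$. This count never decreases under the move, so the injection, the estimate of the loss and the schedule all become unnecessary. The outcome is an exact statement.

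\begin{theorem}\label{thm:loops}
For every graph $G$ there is a threshold graph $T$, with the same numbers of vertices and edges, such that $\hom(H,G^\circ)\le\hom(H,T^\circ)$ for all graphs $H$.
\end{theorem}

Theorem \ref{thm:main} follows because only an $O_H(1/|T|)$ fraction of all maps send an edge of $H$ to a loop. The whole proof is in Section \ref{sec:dense}.

The two extensions of Theorem \ref{thm:main} in \cite{BP} come from the same argument. For sparse targets, let $\cM(H,n,m)$ be the maximum of $\hom(H,G)$ over graphs with at most $n$ vertices and at most $m$ edges. Let $\cM_\cT(H,n,m)$ be the same maximum over threshold graphs.

\begin{theorem}\label{thm:sparse}
For every graph $H$ there is a constant $C_H$ such that, for all positive integers $n$ and $m$,
\[
\cM_\cT(H,n,m)\ge\Bigl(1-C_H\frac nm\Bigr)\cM(H,n,m).
\]
In particular, $\cM_\cT(H,n,m)\sim\cM(H,n,m)$ when $m=\omega(n)$. If $H$ contains no induced path or cycle on four vertices, then $\cM_\cT(H,n,m)=\cM(H,n,m)$ for all $n$ and $m$.
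\end{theorem}

Blekherman and Patel proved the last assertion, and the first with relative error $O_H(n^3/m^2)$, which requires $m=\omega(n^{3/2})$. They asked whether $m=\omega(n)$ is enough. Zeng \cite{Zeng} recently proved the asymptotic equality whenever $m\to\infty$ and $m=o(n^{3/2})$, using a multiscale analysis based on fractional independence. Theorem \ref{thm:sparse} treats all $m=\omega(n)$ at once and gives a rate, but it does not recover Zeng's result for $m=O(n)$.

For hypergraphs we use the notion of threshold adopted in \cite{BP}.

\begin{definition}[Threshold Hypergraph]
In a $k$-uniform hypergraph, $k\ge2$, write $u\ll v$ if replacing $u$ by $v$ in any edge that contains $u$ but not $v$ gives another edge. The hypergraph is threshold if every two vertices are comparable under $\ll$.
\end{definition}

\begin{theorem}\label{thm:hyper}
For every $k$-uniform hypergraph $G$ on $n$ vertices there is a threshold $k$-uniform hypergraph $T$, with the same numbers of vertices and edges, such that every $k$-uniform hypergraph $H$ satisfies
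\[
t(H,T)\ge t(H,G)-\binom{|H|}{2}\frac1n .
\]
Consequently Theorem \ref{thm:main} holds for $k$-uniform hypergraphs.
\end{theorem}

The last assertion is proved in \cite{BP} by means of random dominating sets and edge deletions. Neither is needed here.

The local move is due to Kelmans \cite{Kelmans}, and is the graph case of the classical shifting operation on set systems \cite{Frankl}. It is well known that repeating it leads to a threshold graph and that it does not decrease clique counts \cite{Csikvari,HLNPS}. Huang, Linial, Naves, Peled and Sudakov \cite[Section 6]{HLNPS} sketch an extension from cliques to copies of any threshold graph or hypergraph. Cutler and Radcliffe \cite{CR} apply the move to the source graph, for certain fixed targets with loops. Reducing to a supermodular inequality at two points is also familiar from rearrangement theory; see \cite{BH}. What we add is that loops on the target make the move monotone for \emph{every} $H$, an observation we have not seen elsewhere. The proofs below rely on no outside results.

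\section{Preliminaries}

\subsection{Notation}
All graphs are finite, and are simple except for the looped graphs $G^\circ$. A homomorphism from $H$ to $G^\circ$ is thus a map that sends the ends of each edge of $H$ to equal or adjacent vertices of $G$. For $C\subseteq V(H)$, we let $N_H(C)$ be the set of vertices with a neighbor in $C$. The bracket $[P]$ equals $1$ if the statement $P$ is true and $0$ otherwise.

\subsection{An Inequality for Sets}
Any three sets $S,A,B$ satisfy
\begin{equation}\label{eq:sets}
[S\subseteq A]+[S\subseteq B]\le[S\subseteq A\cap B]+[S\subseteq A\cup B].
\end{equation}
Indeed, if the left side is positive then $S\subseteq A\cup B$, and if it equals $2$ then also $S\subseteq A\cap B$.

\section{Threshold Maximization Results}

\subsection{The Local Move and Dense Graphs}\label{sec:dense}
Given distinct vertices $u,v$ of $G$, put
\[
W=V(G)\setminus\{u,v\},\qquad A=N(u)\cap W,\qquad B=N(v)\cap W.
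\]
The \emph{local move} from $u$ to $v$ replaces the edge $uw$ by $vw$ for every $w\in A\setminus B$. The resulting graph $G'$ has as many edges as $G$, and it differs from $G$ only in that $(A,B)$ has become $(A\cap B,A\cup B)$.

\begin{lemma}\label{lem:move}
For every graph $H$ we have $\hom(H,G^\circ)\le\hom(H,(G')^\circ)$.
\end{lemma}

\begin{proof}
Classify the maps $\varphi:V(H)\to V(G)$ by the set $X=\varphi^{-1}(\{u,v\})$ and the restriction $\psi:V(H)\setminus X\to W$. We prove the inequality within each class. So fix $X$ and $\psi$; it remains to send each vertex of $X$ to $u$ or $v$. Since $G$ and $G'$ agree on $W$, we may assume that $\psi$ is a homomorphism from $H-X$ to $G[W]^\circ$, as otherwise both counts are zero.

Partition $X$ into \emph{blocks}: single vertices if $uv$ is an edge, and the components of $H[X]$ if it is not. The blocks are the same for $G$ and $G'$. Because $u$ and $v$ carry loops, $\varphi$ preserves the edges inside $X$ exactly when it is constant on every block.

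For a block $C$, let $S_C=\psi(N_H(C)\setminus X)$. Sending $C$ to $u$ preserves the edges from $C$ to $V(H)\setminus X$ exactly when $S_C\subseteq A$, and sending it to $v$ does so exactly when $S_C\subseteq B$. The number of homomorphisms to $G^\circ$ in our class is therefore
\begin{equation}\label{eq:product}
\prod_{C}\bigl([S_C\subseteq A]+[S_C\subseteq B]\bigr).
\end{equation}
For $(G')^\circ$ we get the same product with $(A\cap B,A\cup B)$ in place of $(A,B)$. By \eqref{eq:sets}, no factor decreases.
\end{proof}

The next lemma is the standard termination argument for shifting.

\begin{lemma}\label{lem:stop}
Finitely many local moves turn any graph into a threshold graph.
\end{lemma}

\begin{proof}
Label the vertices $1,\dots,n$. While some pair $u>v$ has $A\not\subseteq B$, make the move from $u$ to $v$. Each such move lowers the sum, over all edges, of the labels in the edge, so the process stops. At that point $A\subseteq B$, that is, $N(u)\subseteq\overline N(v)$, for all $u>v$.
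\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:loops} and \ref{thm:main}]
Let $G$ have $n$ vertices, and let $T$ be obtained from $G$ by Lemma \ref{lem:stop}. Applying Lemma \ref{lem:move} to each move gives Theorem \ref{thm:loops}.

A homomorphism from $H$ to $T^\circ$ is a homomorphism to $T$ unless it gives the two ends of some edge the same image. At most $e(H)n^{|H|-1}$ maps do that. Hence
\[
\hom(H,G)\le\hom(H,G^\circ)\le\hom(H,T^\circ)\le\hom(H,T)+e(H)n^{|H|-1},
\]
and so $t(H,G)\le t(H,T)+e(H)/n$. If $G\in\cC_c$ then $T\in\cC_c\cap\cT$. Letting $n\to\infty$ shows that $\cM_H(c)\le\limsup_{T\in\cC_c\cap\cT}t(H,T)$, and the reverse inequality is trivial.
\end{proof}

\begin{remark}
Lemma \ref{lem:move} is false without the loops. Take $H=G=C_4$, an example from \cite{BP}. A move between adjacent vertices produces a triangle with a pendant edge, and the number of homomorphisms falls from $32$ to $28$. With loops it rises from $84$ to $104$.
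\end{remark}

\subsection{Extension to Sparse Graphs}
In the sparse case the cost of removing the loops must be compared with the maximum itself. Let $\cM^\circ(H,n,m)$ be the maximum of $\hom(H,G^\circ)$ over graphs $G$ with exactly $n$ vertices and at most $m$ edges. Padding with isolated vertices shows that $\cM^\circ(H,n,m)\ge\cM(H,n,m)$. The next lemma uses the device of adding about $m/n$ dominating vertices, which is suggested in a remark in \cite[Section 3.2]{BP}.

\begin{lemma}\label{lem:delete}
Let $H$ have $\ell\ge1$ edges, let $x\in V(H)$, and suppose that $4\ell n\le m\le\binom n2$. Every graph $G$ with $n$ vertices and at most $m$ edges satisfies
\[
\hom(H-x,G^\circ)\le\binom{4\ell}{\ell}\frac{4n}{m}\,\cM^\circ(H,n,m).
\]
\end{lemma}

\begin{proof}
Split $E(G)$ into $4\ell$ classes, possibly empty, each of size at most $\lceil m/(4\ell)\rceil\le m/(2\ell)$. A homomorphism from $H-x$ to $G^\circ$ uses at most $\ell$ edges of $G$. So some $\ell$ of the classes form a spanning subgraph $F$ of $G$ with
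\[
e(F)\le m/2\qquad\text{and}\qquad\hom(H-x,F^\circ)\ge\binom{4\ell}{\ell}^{-1}\hom(H-x,G^\circ).
\]
Choose $d=\lfloor m/(2n)\rfloor\ge m/(4n)$ vertices of $F$ and join each of them to all other vertices. The new graph $F_1$ has at most $m$ edges. Every homomorphism from $H-x$ to $F^\circ$ extends to a homomorphism from $H$ to $F_1^\circ$ by sending $x$ to any chosen vertex. Thus $d\cdot\hom(H-x,F^\circ)\le\cM^\circ(H,n,m)$, and the bound follows.
\end{proof}

For the exact part of Theorem \ref{thm:sparse} we reprove a statement of \cite{BP} by the method of Lemma \ref{lem:move}.

\begin{lemma}\label{lem:exact}
If $H$ contains no induced path or cycle on four vertices, and $G'$ arises from $G$ by a local move, then $\hom(H,G)\le\hom(H,G')$.
\end{lemma}

\begin{proof}
Fix $X$ and $\psi$ as in Lemma \ref{lem:move}, where $\psi$ is now a homomorphism from $H-X$ to $G[W]$. The number of extensions is a product over the components $C$ of $H[X]$. A single vertex contributes the same factor as in \eqref{eq:product}. A larger component contributes zero for both $G$ and $G'$ unless $uv$ is an edge and $C$ is bipartite. In that case let $C_1,C_2$ be its sides, and put $S_i=\psi(N_H(C_i)\setminus X)$. The factor is
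\begin{equation}\label{eq:bip}
[S_1\subseteq A]\,[S_2\subseteq B]+[S_1\subseteq B]\,[S_2\subseteq A].
\end{equation}

Adjacent vertices $y,z$ of $H$ have nested closed neighborhoods, since otherwise vertices $a\in\overline N(y)\setminus\overline N(z)$ and $b\in\overline N(z)\setminus\overline N(y)$ would make $\{a,y,z,b\}$ induce a path or a cycle. Choose $x\in C$ of largest degree in $H$, say $x\in C_1$. Every neighbor $y\in C$ of $x$ then has $\overline N(y)\subseteq\overline N(x)$. As $C$ is connected, it follows that $x$ is adjacent to all other vertices of $C$, and hence that $S_2\subseteq S_1$. So \eqref{eq:bip} equals
\[
[S_2\subseteq A\cap B]\,\bigl([S_1\subseteq A]+[S_1\subseteq B]\bigr).
\]
The move leaves $A\cap B$ unchanged, so by \eqref{eq:sets} this factor does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
The last assertion follows from Lemmas \ref{lem:exact} and \ref{lem:stop}. For the first, put $\ell=e(H)$ and $C_H=4\ell\binom{4\ell}{\ell}$. The case $\ell=0$ is trivial. If $m>\binom n2$ then the threshold graph $K_n$ is optimal, and if $m<4\ell n$ then the claimed lower bound is at most zero. So we may assume the hypotheses of Lemma \ref{lem:delete}.

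By Theorem \ref{thm:loops}, some threshold graph $T$ attains $\cM^\circ(H,n,m)$. For an edge $xy$ of $H$, a homomorphism $\varphi$ from $H$ to $T^\circ$ with $\varphi(x)=\varphi(y)$ is determined by its restriction to $H-x$. Applying Lemma \ref{lem:delete} once for each of the $\ell$ edges gives
\[
\hom(H,T)\ge\cM^\circ(H,n,m)-C_H\frac nm\,\cM^\circ(H,n,m).
\]
Since $\hom(H,T)\ge0$ and $\cM^\circ(H,n,m)\ge\cM(H,n,m)$, the theorem follows.
\end{proof}

\subsection{Extension to Hypergraphs}
Let $H$ and $G$ be $k$-uniform. A homomorphism sends every edge of $H$ onto an edge of $G$. In place of adding loops, we allow edges to collapse.

\begin{definition}[Weak Homomorphism]
A map $\varphi:V(H)\to V(G)$ is a weak homomorphism if every edge $g$ of $H$ has $|\varphi(g)|<k$ or $\varphi(g)\in E(G)$. We write $\hom^\circ(H,G)$ for the number of these maps.
\end{definition}

Given distinct vertices $u,v$ of $G$, put $W=V(G)\setminus\{u,v\}$ and
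\[
A=\Bigl\{f\in\tbinom{W}{k-1}: f\cup\{u\}\in E(G)\Bigr\},\qquad
B=\Bigl\{f\in\tbinom{W}{k-1}: f\cup\{v\}\in E(G)\Bigr\}.
\]
Then $u\ll v$ exactly when $A\subseteq B$. The local move replaces $f\cup\{u\}$ by $f\cup\{v\}$ for every $f\in A\setminus B$. As before, the resulting hypergraph $G'$ has $(A\cap B,A\cup B)$ in place of $(A,B)$. Edges containing both or neither of $u,v$ are unchanged.

\begin{lemma}\label{lem:hypermove}
We have $\hom^\circ(H,G)\le\hom^\circ(H,G')$.
\end{lemma}

\begin{proof}
Fix $X=\varphi^{-1}(\{u,v\})$ and the restriction $\psi:V(H)\setminus X\to W$, and consider an edge $g$ of $H$. If $|g\cap X|\ge3$, or if $\psi$ is not injective on $g\setminus X$, then $g$ collapses under every extension $\varphi$ and imposes no condition. Otherwise put $f=\psi(g\setminus X)$. The condition imposed by $g$ is as follows.
\begin{enumerate}
\item If $g\cap X=\emptyset$, it is that $f\in E(G)$.
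\item If $g\cap X=\{x,y\}$, there is no condition when $f\cup\{u,v\}\in E(G)$, and otherwise it is that $\varphi(x)=\varphi(y)$.
\item If $g\cap X=\{x\}$, it is that $f\in A$ when $\varphi(x)=u$, and that $f\in B$ when $\varphi(x)=v$.
\end{enumerate}
The conditions of the first two kinds are the same for $G$ and $G'$. If one of the first kind fails, both counts are zero. Otherwise, the equalities of the second kind partition $X$ into blocks on which $\varphi$ must be constant. For a block $C$, let $S_C$ be the family of sets $f$ that occur in conditions of the third kind with $x\in C$. The number of extensions is again \eqref{eq:product}, and by \eqref{eq:sets} no factor decreases under the move.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
The process in the proof of Lemma \ref{lem:stop} stops for hypergraphs for the same reason. It ends with a hypergraph $T$ in which $u\ll v$ for all $u>v$, so $T$ is threshold, and it preserves the numbers of vertices and edges. An injective weak homomorphism is a homomorphism, and at most $\binom{|H|}{2}n^{|H|-1}$ maps are not injective. By Lemma \ref{lem:hypermove},
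\[
\hom(H,G)\le\hom^\circ(H,G)\le\hom^\circ(H,T)\le\hom(H,T)+\binom{|H|}{2}n^{|H|-1}.
\]
Dividing by $n^{|H|}$ gives the stated bound. Since $T$ has the same edge density as $G$, letting $n\to\infty$ gives the last assertion.
\end{proof}

\section{Conclusion}
Loops are negligible only when $m=\omega(n)$, as one sees from $\hom(K_2,G^\circ)=2e(G)+|G|$. Zeng's theorem \cite{Zeng} shows that threshold graphs remain asymptotically optimal below this range, as long as $m\to\infty$. This suggests the following.

\begin{question}
Is there a variant of Lemma \ref{lem:move} that gives an equally short proof of $\cM_\cT(H,n,m)\sim\cM(H,n,m)$ when $m\to\infty$ and $m=O(n)$?
\end{question}

\end{document}
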